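# Constant scalar curvature Bergman metrics: rigidity from one strongly pseudoconvex point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subset\mathbb C^n$, $n\ge2$, be a pseudoconvex domain with one smooth strongly pseudoconvex boundary point, whose Bergman metric has constant scalar curvature. We show that $\Omega$ is the unit ball up to negligible sets, provided its Bergman kernel is zero free in a quantitative sense. The domain may be unbounded, and the rest of its boundary may be arbitrary.

## 1. csc Bergman metrics and the unit ball

Throughout, $\Omega\subset\mathbb C^n$, $n\ge 2$, is a pseudoconvex domain, not necessarily bounded, and $\partial\Omega$ is smooth and strongly pseudoconvex near a point $p$. Let $K(z,w)$ be the Bergman kernel and $\Omega^*=\{z:K(z,z)>0\}$. On $\Omega^*$ put
$$g_{i\bar j}=\partial_i\partial_{\bar j}\log K(z,z),\qquad J_\Omega=\frac{\det(g_{i\bar j})}{K(z,z)}.$$
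We call $g$ *csc* if its scalar curvature is constant where $g$ is positive definite. Li–Liu [LL26] for $n\ge3$, and Ebenfelt–Ganguly [EG26] for $n\ge2$, proved that a csc Bergman metric is Kähler–Einstein. More precisely,
$$J_\Omega\equiv c_n:=\frac{(n+1)^n\pi^n}{n!},\qquad \operatorname{Ric}(g)=-g\qquad\text{on }\Omega^*. \tag{1.1}$$

These results leave open which domains occur. If $\Omega$ is bounded and its whole boundary is smooth, it is the ball. This is the Cheng–Yau conjecture, recently settled by Hsiao–Huang–Li–Shao [HHLS26] after work of Fu–Wong, Nemirovski–Shafikov, Huang–Xiao [HX21], Savale–Xiao and Hsiao–Huang–Li [HHL26]. Yuan [Y26] treated possibly unbounded smooth Reinhardt domains with complete Bergman metric. The nonhomogeneous Bergman–Einstein domain proposed by Bakkacha has no strongly pseudoconvex point (see [HHLS26, §1.1]).

We identify $\Omega$ from the single point $p$, without global smoothness or symmetry. For $w\in\Omega^*$ write
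$$k_w=K(\cdot,w),\qquad D_w(z)=\log\frac{K(z,z)K(w,w)}{|K(z,w)|^2}\ge0 .$$
Thus $D_w$ is Calabi's diastasis, a potential for $g$ on $\Omega_w=\{k_w\ne0\}\subset\Omega^*$. We also use the $L^1$ Bergman kernel [CZ22],
$$K_1(w)=\sup\Big\{|h(w)|: h\in\mathcal O(\Omega),\ \int_\Omega|h|\,dV\le1\Big\}.$$
Testing with $k_w^2$ gives $K_1(w)\ge K(w,w)$. A relatively closed set $Z\subset\mathbb B^n$ of measure zero is *negligible* if every $L^2$ holomorphic function on $\mathbb B^n\setminus Z$ extends to $\mathbb B^n$.

**Theorem 1.1.** *Let $\Omega$ and $p$ be as above, and suppose that the Bergman metric is csc. Assume that one of the following holds for some sequence $w_j\to p$ in $\Omega^*$.*

*(a) Each $k_{w_j}$ is zero free on $\Omega^*$, and $\sup_{\Omega^*}|\partial D_{w_j}|_g<\infty$.*

*(b) $\Omega$ is bounded with Lipschitz boundary, and $|k_{w_j}(z)|\ge C_j^{-1}\operatorname{dist}(z,\partial\Omega)^{M_j}$ on $\Omega$ for some $C_j,M_j>0$.*

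*(c) $K_1(w_j)-K(w_j,w_j)\to0$.*

*Then $\Omega^*$ is biholomorphic to $\mathbb B^n\setminus Z$ for a negligible set $Z$.*

No uniformity in $j$ is required in (a) or (b). Condition (a) is also necessary for the conclusion, since $|\partial D_w|^2<n+1$ on the ball. It holds whenever the Bergman representative maps are uniformly bounded, a type of condition studied in [DW22, SYY25].

**Corollary 1.2.** *Let $\Omega\Subset\mathbb C^n$, $n\ge2$, be a Lipschitz pseudoconvex domain with one smooth strongly pseudoconvex boundary point. Suppose that each $1/K(\cdot,w)$ is holomorphic with polynomial growth at the boundary. If the Bergman metric is csc, then $\Omega$ is biholomorphic to $\mathbb B^n$.*

**Remark 1.3.** We expect the conclusion of Theorem 1.1 to hold without (a), (b) or (c), but we have not proved this. In particular, the theorem does not contain the result of [HHLS26]. Without any extra hypothesis, part (c) gives an alternative for csc Bergman metrics: either $\Omega^*$ is the ball less a negligible set, or
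$$\liminf_{w\to p}\big(K_1(w)-K(w,w)\big)>0$$
at every smooth strongly pseudoconvex point $p$.

The proof has three steps. Section 2 establishes a sharp inequality of affine isoperimetric type on an arbitrary pseudoconvex domain. Section 3 shows that, as $w\to p$, its right side for the potential $D_w$ differs from the value for the ball by $o(1/K(w,w))$. A compactly supported change of potential has an effect of size $1/K(w,w)$, so in Section 4 its first variation must vanish. This yields a potential with $|\partial b|^2\equiv n+1$, and hence constant holomorphic sectional curvature.

Several ingredients are borrowed. Section 2 combines the convexity argument of Berndtsson–Lempert [BL16], rays attached to filtrations as in [RW14], and the counting of jets in Fujita's volume bound [F18]. As we recall, a similar combination appears in recent work on Ehrhart's volume conjecture. The link between zero free kernels and $L^s$ extremal problems is in Chen–Zhang [CZ22]. Lee–Seo [LS23] characterized the ball, in the complete case, by a potential with $|\partial b|^2\equiv n+1$; we prove the local version that we need. The final uniformization follows Lu's method (compare [DW22, ETX25]).

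We use the constants
$$c=\frac1{n+1},\qquad \theta=\frac{n+1}{n+2},\qquad \gamma=\frac{n!}{\pi^n}.$$
They satisfy $c\theta=1-\theta$ and $\gamma c^nc_n=1$.

## 2. A sharp inequality for plurisubharmonic weights

**Theorem 2.1.** *Let $G\subset\mathbb C^n$ be a pseudoconvex domain and $w\in G$. Let $\varphi$ be smooth and strictly plurisubharmonic on $G$, with $m=\int_Ge^{-\varphi}dV<\infty$. Then there is $f\in\mathcal O(G)$ with $f(w)=1$, $\int_G|f|^2e^{-\varphi}dV\le m$, and*
$$\int_G\big(|f|^2e^{-\varphi}\big)^{\theta}\big(\gamma\det\varphi_{i\bar j}\big)^{1-\theta}dV\le\big((n+1)m\big)^\theta. \tag{2.1}$$

Equality holds for $G=\mathbb B^n$, $w=0$, $\varphi=-\log(1-|z|^2)$ and $f=1$.

*Proof.* By exhaustion, Montel's theorem and Fatou's lemma, we may assume that $G$ is bounded and that $\varphi$ is smooth and strictly plurisubharmonic near $\overline G$.

For an integer $\ell\ge1$, filter $A^2(G,e^{-\ell\varphi})$ by the order of vanishing at $w$. The space contains all polynomials, so it has an orthonormal basis $\{e_\alpha\}_{\alpha\in\mathbb N^n}$ in which $e_\alpha$ vanishes to order $|\alpha|$ at $w$. Put $B_\ell=\sum|e_\alpha|^2$. The Ohsawa–Takegoshi theorem and the leading asymptotics of weighted Bergman kernels (see [E02]) give
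$$B_\ell\ge C^{-1}e^{\ell\varphi}\ \text{ on }G,\qquad \beta_\ell:=n!\,\ell^{-n}B_\ell e^{-\ell\varphi}\longrightarrow\gamma\det\varphi_{i\bar j}. \tag{2.2}$$
Here $C$ is independent of $\ell$ and the convergence is locally uniform.

Fix $\ell$, let $q_\alpha=\min(|\alpha|,\ell^2)$, and define
$$\varphi_t=\frac1\ell\log\sum_\alpha e^{tq_\alpha}|e_\alpha|^2,\qquad H=\partial_t\varphi_t\big|_{t=0}=\sum_\alpha\frac{q_\alpha}{\ell}\frac{|e_\alpha|^2}{B_\ell}\in[0,\ell].$$
The function $(z,\tau)\mapsto\varphi_{\operatorname{Re}\tau}(z)$ is plurisubharmonic on $G\times\mathbb C$, and $\varphi_t\ge\varphi_0+tH$. Let
$$m(t)=\min\Big\{\int_G|f|^2e^{-\varphi_t}dV: f\in\mathcal O(G),\ f(w)=1\Big\},$$
and let $f_\ell$ be the minimizer for $t=0$. By (2.2), $m(0)\le C^{1/\ell}m$.

Berndtsson's theorem [B06] says that the logarithm of the weighted Bergman kernel is subharmonic in the parameter when the weight is jointly plurisubharmonic. Hence $\log m(t)$ is concave.

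For each $j\le\ell^2$, we have $\sum_{q_\alpha=j}|e_\alpha|^2=O(|z-w|^{2j})$ near $w$. So, for a fixed small $\varepsilon$, the function $\varphi_t$ is bounded above on $\{|z-w|<\varepsilon e^{-t/2}\}$, uniformly in $t\ge0$. By the sub-mean value inequality, $\log m(t)+nt$ is bounded below on $[0,\infty)$. Being concave, it is nondecreasing. Therefore
$$e^{-nt}m(0)\le m(t)\le\int_G|f_\ell|^2e^{-\varphi_0-tH}dV\qquad(t\ge0),$$
with equality at $t=0$. Differentiating there gives
$$\int_G(1+H)|f_\ell|^2e^{-\varphi_0}dV\le(n+1)m(0). \tag{2.3}$$

Next, by Jensen's inequality,
$$(1+H)^{-n-1}B_\ell\le\sum_\alpha\Big(1+\frac{q_\alpha}\ell\Big)^{-n-1}|e_\alpha|^2\le\sum_\alpha\Big(1+\frac{|\alpha|}\ell\Big)^{-n-1}|e_\alpha|^2+\ell^{-n-1}B_\ell .$$
Since $n!\int_{\mathbb R_+^n}(1+x_1+\dots+x_n)^{-n-1}dx=1$, for every compact $L\subset G$ we obtain
$$\int_L(1+H)^{-n-1}\beta_\ell\,dV\le\frac{n!}{\ell^n}\sum_\alpha\Big(1+\frac{|\alpha|}\ell\Big)^{-n-1}+o(1)=1+o(1) \tag{2.4}$$
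as $\ell\to\infty$. Hölder's inequality, (2.3) and (2.4) now give
$$\int_L\big(|f_\ell|^2e^{-\varphi_0}\big)^\theta\beta_\ell^{1-\theta}dV\le\big((n+1)m\big)^\theta+o(1).$$

By (2.2), $\varphi_0\to\varphi$ locally uniformly. Thus a subsequence of $f_\ell$ converges locally uniformly to some $f$ with $f(w)=1$ and $\int|f|^2e^{-\varphi}dV\le m$. Let $\ell\to\infty$, and then let $L$ exhaust $G$. ∎

We now return to $\Omega$ and assume (1.1). For $w\in\Omega^*$ define the probability measure
$$d\mu_w=\frac{|k_w|^2}{K(w,w)}\,dV=e^{-D_w}K(z,z)\,dV.$$
If $f\in\mathcal O(\Omega_w)\cap L^2(\mu_w)$, then $fk_w$ is square integrable and so extends across $\{k_w=0\}$. The reproducing property then gives
$$\int f\,d\mu_w=f(w). \tag{2.5}$$

Let $\phi$ be smooth, strictly plurisubharmonic and bounded below on $\Omega_w$. Set
$$\Theta=e^{D_w-\phi}\,\frac{\det\phi_{i\bar j}}{\det g_{i\bar j}},\qquad \mathcal R_w(\phi)=(n+1)\int e^{-c\phi}d\mu_w\,\Big(\int\Theta^{-1/n}d\mu_w\Big)^{\frac n{n+1}}.$$

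**Corollary 2.2.** *There is $f\in\mathcal O(\Omega_w)$ with $f(w)=1$ such that $|f|^2e^{-c\phi}$ and $|f|^{2\theta}\Theta^{1-\theta}$ are $\mu_w$-integrable, and*
$$\Big(\int|f|\,d\mu_w\Big)^2\le\mathcal R_w(\phi). \tag{2.6}$$

*Proof.* The domain $\Omega_w$ is pseudoconvex. Apply Theorem 2.1 there with $\varphi=c\phi-\log\big(|k_w|^2/K(w,w)\big)$. By (1.1),
$$e^{-\varphi}dV=e^{-c\phi}d\mu_w,\qquad \gamma\det\varphi_{i\bar j}\,dV=\Theta e^{\phi}d\mu_w .$$
As $c\theta=1-\theta$, inequality (2.1) becomes
$$\int|f|^{2\theta}\Theta^{1-\theta}d\mu_w\le\Big((n+1)\int e^{-c\phi}d\mu_w\Big)^\theta.$$
Hölder's inequality with exponents $2\theta$ and $2(n+1)/n$ gives (2.6). ∎

## 3. A cancellation near a spherical boundary point

Assume (1.1). By [HHL26, Theorem 2.9], $\partial\Omega$ is spherical near $p$. We may therefore identify a one-sided neighborhood of $p$, biholomorphically and smoothly up to the boundary, with $N=\mathbb B^n\cap B(q,\varepsilon)$. Here $p$ corresponds to $q\in\partial\mathbb B^n$.

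We use these coordinates on $N$ and regard Bergman kernels as forms. The localization theorem of [HHL26], in the form used in [LL26, §2], states that
$$K=K_0+E\ \text{ on }N\times N,\qquad K_0(z,w)=\frac{\gamma}{(1-\langle z,w\rangle)^{n+1}},\qquad E\in C^\infty(\overline N\times\overline N). \tag{3.1}$$
Shrink $N$ so that $\mathcal E=E/K_0$ satisfies $|\mathcal E|\le\frac12$. The objects $g$, $D_w$ and $\mu_w$ do not depend on coordinates. Write $\delta=1-|w|^2$, so that $K(w,w)\asymp\delta^{-n-1}$ in either coordinate system.

**Theorem 3.1.** *As $w\to q$,*
$$(n+1)\int_\Omega e^{-cD_w}d\mu_w=1+o(\delta^{n+1}).$$

*Proof.* **The integral over $N$.** Put $\tau=|1-\langle z,w\rangle|$. Each of $\delta$, $1-|z|^2$ and $|z-w|^2$ is at most $2\tau$. For the ball itself, the measure $(n+1)e^{-cD_w}d\mu_w$ is
$$d\nu_w=(n+1)\gamma\,\delta^{n+2}(1-|z|^2)\,\tau^{-2n-4}dV.$$
It is the image of a radial probability measure under an automorphism taking $0$ to $w$. Hence it reproduces bounded holomorphic functions at $w$.

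On $N$, the density of $(n+1)e^{-cD_w}d\mu_w$ with respect to $\nu_w$ is
$$|1+\mathcal E(z,w)|^{2+2c}\,(1+\mathcal E(z,z))^{-c}\,(1+\mathcal E(w,w))^{-1-c}.$$
Since $E$ is Lipschitz, this equals
$$1+\frac{E(w,w)}\gamma\Big[(2+2c)\operatorname{Re}(1-\langle z,w\rangle)^{n+1}-c(1-|z|^2)^{n+1}-(1+c)\delta^{n+1}\Big]+O(\tau^{n+3/2}). \tag{3.2}$$
The Forelli–Rudin estimate [R80, Proposition 1.4.10] gives $\int\tau^{n+3/2}d\nu_w=O(\delta^{n+3/2})$. Also $\nu_w(\mathbb B^n\setminus N)=O(\delta^{n+2})$. We may thus drop the remainder and integrate the other terms over all of $\mathbb B^n$.

The reproducing property gives $\int(1-\langle z,w\rangle)^{n+1}d\nu_w=\delta^{n+1}$. Expanding $(1-\langle z,w\rangle)^{-n-2}$ in a power series gives
$$\int(1-|z|^2)^{n+1}d\nu_w=(n+2)\,\delta^{n+2}\sum_{j\ge0}\frac{((n+1+j)!)^2}{j!\,(2n+2+j)!}|w|^{2j}=(n+2+o(1))\,\delta^{n+1},$$
because the coefficients of the series tend to $1$. The bracket in (3.2) therefore has integral
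$$\big((1+c)-c(n+2)+o(1)\big)\delta^{n+1}=o(\delta^{n+1}).$$
So $N$ contributes $1+o(\delta^{n+1})$.

**The integral over $\Omega\setminus N$.** We claim that $k_w$ converges in $L^2(\Omega\setminus N)$ as $w\to q$. By (3.1) and the reproducing formulas on $\Omega$ and $\mathbb B^n$,
$$\begin{aligned}\int_{\Omega\setminus N}k_w\overline{k_{w'}}={}&E(w',w)+\int_{\mathbb B^n\setminus N}K_0(\cdot,w)\overline{K_0(\cdot,w')}-\int_NE(\cdot,w)\overline{E(\cdot,w')}\\&-I(w,w')-\overline{I(w',w)},\end{aligned}$$
where $I(w,w')=\int_NE(z,w)K_0(w',z)\,dV(z)$. The first three terms have limits as $w,w'\to q$. For $I$, write
$$I(w,w')=E(w',w)\Big(1-\int_{\mathbb B^n\setminus N}K_0(w',z)\,dV\Big)+\int_N\big(E(z,w)-E(w',w)\big)K_0(w',z)\,dV.$$
The last integrand converges pointwise and is $O(|1-\langle z,w'\rangle|^{-n-1/2})$. It is therefore bounded in $L^s$ for some $s>1$, so $I$ also has a limit. Thus the inner products converge, and the family $k_w$ is Cauchy in $L^2(\Omega\setminus N)$.

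Every sequence $w\to q$ now has a subsequence along which $k_w$ converges almost everywhere on $\Omega\setminus N$. Since $K(w,w)\to\infty$, along this subsequence $e^{-cD_w}\to0$ almost everywhere there. As $0\le e^{-cD_w}\le1$, the $L^2$ convergence gives
$$\int_{\Omega\setminus N}e^{-cD_w}|k_w|^2dV\longrightarrow0.$$
Dividing by $K(w,w)$ shows that $\Omega\setminus N$ contributes $o(\delta^{n+1})$. ∎

## 4. Rigidity

We assume the hypotheses of Theorem 1.1 and keep the notation of Section 3. Call a real function $\psi\in C_c^\infty(N)$ *admissible* if $(g_{i\bar j}+\psi_{i\bar j})>0$. For $\phi=D_w+\psi$, the function $\Theta$ is
$$\Theta_\psi=e^{-\psi}\,\frac{\det(g_{i\bar j}+\psi_{i\bar j})}{\det g_{i\bar j}}.$$
It is independent of $w$ and equals $1$ off the support of $\psi$.

### 4.1. The lower bound

The next lemma is the only place where (a), (b) or (c) is used.

**Lemma 4.1.** *For every admissible $\psi$, we have $\mathcal R_w(D_w+\psi)\ge1-o(\delta^{n+1})$ along $w=w_j$.*

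*Proof.* **Case (a).** Fix $w=w_j$ and $\Lambda\ge n$ with $|\partial D_w|^2\le\Lambda$. Choose a smooth $\eta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $T>\max_{\operatorname{supp}\psi}D_w$, define $\chi_T$ by
$$\chi_T(s)=s\quad(s\le T),\qquad \chi_T''(s)=-\frac{\eta(s-T)}{2\Lambda}\,\chi_T'(s).$$
Then $\chi_T\le T+1+2\Lambda$, and $\chi_T'(s)\ge e^{-(s-T)/(2\Lambda)}$ for $s\ge T$.

The function $\phi_T=\chi_T(D_w)+\psi$ is bounded, and it equals $D_w+\psi$ on $\{D_w\le T\}$. On $\{D_w>T\}$ its complex Hessian is at least $\frac12\chi_T'\,g$. So it is strictly plurisubharmonic, and on that set
$$\Theta\ge2^{-n}e^{D_w-T-1-2\Lambda}\,e^{-n(D_w-T)/(2\Lambda)}\ge2^{-n}e^{-1-2\Lambda}.$$
Because $\phi_T$ is bounded, the function $f$ of Corollary 2.2 lies in $L^2(\mu_w)$. By (2.5) and (2.6), $\mathcal R_w(\phi_T)\ge1$. Dominated convergence as $T\to\infty$ gives $\mathcal R_w(D_w+\psi)\ge1$.

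**Case (b).** Fix $w=w_j$, and write $\mu=\mu_w$, $M=M_j$, $d=\operatorname{dist}(\cdot,\partial\Omega)$ and $A^s(\mu)=\mathcal O(\Omega)\cap L^s(\mu)$. For $\phi=D_w+\psi$, the function of Corollary 2.2 lies in $A^{2\theta}(\mu)$. It suffices to extend (2.5) to this space. For that, it is enough to find $\varepsilon>0$ such that $A^{s+\varepsilon}(\mu)$ is dense in $A^s(\mu)$ for all $1\le s<2$.

By Harrington's theorem [H08] and Richberg regularization, there is a smooth strictly plurisubharmonic $\rho$ on $\Omega$ with $-Cd^\alpha\le\rho<0$ for some $\alpha>0$. Put
$$\sigma=-\log(-\rho),\qquad \sigma_T=\log(1+e^{\sigma-T}).$$
Then $i\partial\sigma_T\wedge\bar\partial\sigma_T\le i\partial\bar\partial\sigma_T$ everywhere, and $i\partial\sigma\wedge\bar\partial\sigma\le2i\partial\bar\partial\sigma_T$ on $\{\sigma\ge T\}$.

We use Berndtsson's form of the Donnelly–Fefferman estimate [B96]. For any plurisubharmonic $\varphi$ and any $\bar\partial$-closed $(0,1)$-form $v$, it gives a solution of $\bar\partial u=v$ with
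$$\int|u|^2e^{\sigma_T/2-\varphi}dV\le C\int|v|^2_{i\partial\bar\partial\sigma_T}e^{\sigma_T/2-\varphi}dV,$$
where $C$ is an absolute constant.

Given $f\in A^s(\mu)$, take
$$\varphi=(1-\tfrac s2)\log(1+|f|^2)-\log|k_w|^2,\qquad \zeta_T=1-\eta(\sigma-T),\qquad v=f\,\bar\partial\zeta_T .$$
The solution $u_T$ satisfies
$$\int|u_T|^2e^{\sigma_T/2}(1+|f|^2)^{s/2-1}d\mu\le C\int_{\{\sigma\ge T\}}|f|^sd\mu\longrightarrow0 .$$
By Hölder's inequality, $\int|u_T|^se^{s\sigma_T/4}d\mu\to0$. Hence the holomorphic functions $f_T=\zeta_Tf-u_T$ tend to $f$ in $L^s(\mu)$, and each satisfies $\int|f_T|^sd^{-\alpha/4}d\mu<\infty$.

The sub-mean value inequality and the lower bound on $|k_w|$ give $|f_T|\le C_Td^{-2n-2M}$. Thus $f_T\in A^{s+\varepsilon}(\mu)$ with $\varepsilon=\alpha/(8n+8M)$, as required. Again $\mathcal R_w(D_w+\psi)\ge1$.

**Case (c).** We use the original coordinates of $\Omega$. Let $f$ be given by Corollary 2.2 for $\phi=D_w+\psi$. The function $|k_w|^2e^{cD_w}=|k_w|^{2-2c}\big(K(z,z)K(w,w)\big)^c$ is locally bounded on $\Omega$. So $fk_w^2$ is locally square integrable, and it extends holomorphically to $\Omega$. The definition of $K_1$ now gives
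$$\int|f|\,d\mu_w\ge\frac{K(w,w)}{K_1(w)}=1-o(\delta^{n+1})$$
along $w=w_j$. Apply (2.6). ∎

### 4.2. A potential with constant gradient length

By (3.1), $K(\cdot,q)$ is holomorphic and zero free on $N$. Hence
$$b(z)=\log\frac{K(z,z)}{|K(z,q)|^2}$$
is a potential for $g$ on $N$. Write $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$.

**Lemma 4.2.** *We have $|\partial b|_g^2\equiv n+1$ on $N$.*

*Proof.* Let $\psi$ be admissible. On its support, $e^{-cD_w}d\mu_w=O(\delta^{n+2})\,dV$. By Theorem 3.1,
$$\mathcal R_w(D_w+\psi)=\big(1+o(\delta^{n+1})\big)\Big(1+\frac1{K(w,w)}\int_N(\Theta_\psi^{-1/n}-1)|k_w|^2dV\Big)^{\frac n{n+1}}.$$
Compare this with Lemma 4.1 and let $w=w_j\to q$. We obtain
$$\int_N(\Theta_\psi^{-1/n}-1)\,|K(z,q)|^2dV\ge0 .$$

For any real $\psi\in C_c^\infty(N)$, the function $t\psi$ is admissible for small $t$ of either sign. The integral vanishes at $t=0$, so its derivative there is zero. Since $c_n|K(z,q)|^2=e^{-b}\det g_{i\bar j}$, this says
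$$\int_N(\Delta\psi-\psi)\,e^{-b}\det g_{i\bar j}\,dV=0 .$$
Hence $\Delta e^{-b}=e^{-b}$. On the other hand, $\Delta b=n$ gives $\Delta e^{-b}=(|\partial b|^2-n)e^{-b}$. ∎

**Lemma 4.3.** *On a nonempty open subset of $N$, the metric $g$ is locally holomorphically isometric to the Bergman metric of $\mathbb B^n$.*

*Proof.* We use covariant derivatives in a unitary frame and sum over repeated indices. By Bochner's formula, (1.1) and Lemma 4.2,
$$0=\Delta|\partial b|^2=|b_{ik}|^2+n-(n+1).$$
Differentiating $|\partial b|^2=n+1$ once gives $b_{ik}b_{\bar i}=-b_k$. Therefore
$$|b_{ik}+c\,b_ib_k|^2=1-2c(n+1)+c^2(n+1)^2=0 .$$

Set $W_{i\bar jk\bar l}=R_{i\bar jk\bar l}+c(g_{i\bar j}g_{k\bar l}+g_{i\bar l}g_{k\bar j})$. It suffices to show that $W$ vanishes on an open set. Differentiate $b_{ik}=-c\,b_ib_k$ and use $b_{ik\bar j}=R_{i\bar jk\bar l}b_l$. This gives
$$W_{i\bar jk\bar l}\,b_l=0.$$
Applying $\nabla_{\bar m}$ and the second Bianchi identity yields $b_l\nabla_{\bar l}W=-W$. So the real vector field $\xi=b_{\bar l}\partial_l+b_l\partial_{\bar l}$ satisfies
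$$\xi b=2(n+1),\qquad \xi|W|^2=-4|W|^2. \tag{4.1}$$

By (3.1),
$$b=(n+1)\log\frac{|1-\langle z,q\rangle|^2}{1-|z|^2}+O(1).$$
For large $L$, the nonempty open set $\{b<-L\}$ thus lies in a small horoball, whose closure is contained in $N\cup\{q\}$. On this horoball $g$ is comparable to the metric of the ball, and $W$ is bounded. To see this, move the base point to $0$ by an automorphism of $\mathbb B^n$ and apply Cauchy's estimates to the small sesquiholomorphic function $\log(1+\mathcal E)$.

A trajectory of $-\xi$ that starts in $\{b<-L\}$ stays there and has constant speed. It cannot reach $q$ in finite time, so it exists for all $t\ge0$. By (4.1), $|W|^2$ is multiplied by $e^{4t}$ along it. Since $W$ is bounded, $W=0$ on $\{b<-L\}$. ∎

### 4.3. Proof of Theorem 1.1

By Lemma 4.3, near some $w\in N$ there is a holomorphic isometry $x$ into $\mathbb B^n$ with $x(w)=0$. It preserves the diastasis, so
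$$|K(z,w)|^2=K(z,z)K(w,w)\,(1-|x(z)|^2)^{n+1} \tag{4.2}$$
near $w$. Polarize (4.2) and differentiate in the antiholomorphic variable at $w$. This shows that $x$ is an affine function of $\bar\partial_wK(z,w)/K(z,w)$.

Hence $x$ extends holomorphically to the connected set $\Omega_w$. Identity (4.2) persists there and forces $|x|<1$. By Riemann's extension theorem and the maximum principle, $x$ extends to a holomorphic map $\Omega\to\mathbb B^n$.

On $\Omega^*$ we have $g=x^*g_{\mathbb B^n}$, so $x$ is a local biholomorphism there. Taking determinants, using $J_\Omega=J_{\mathbb B^n}$, and polarizing, we find
$$K(z,z')=K_0(x(z),x(z'))\,\det x'(z)\,\overline{\det x'(z')}.$$
A reproducing kernel determines its Hilbert space. Therefore $h\mapsto(h\circ x)\det x'$ is a unitary map of $A^2(\mathbb B^n)$ onto $A^2(\Omega)=A^2(\Omega^*)$.

Let $\mathfrak m(y)$ be the number of preimages of $y$ in $\Omega^*$. For all holomorphic polynomials $h_1,h_2$,
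$$\int_{\mathbb B^n}h_1\bar h_2\,\mathfrak m\,dV=\int_{\mathbb B^n}h_1\bar h_2\,dV.$$
By the Stone–Weierstrass theorem, $\mathfrak m=1$ almost everywhere. Since $x$ is open on $\Omega^*$, it is injective there, and $Z=\mathbb B^n\setminus x(\Omega^*)$ is relatively closed of measure zero. Surjectivity of the unitary map says that $Z$ is negligible. This proves Theorem 1.1. ∎

In Corollary 1.2, condition (b) holds and $\Omega^*=\Omega$. The domain is hyperconvex [H08], hence Bergman complete [BP98]. So $Z=\emptyset$, which proves the corollary. ∎
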